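\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem*{conj}{Conjecture}
\newtheorem*{known}{Theorem}

\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\k{\mathfrak{k}}
\def\p{\mathfrak{p}}
\def\G{\Gamma}
\def\e{\varepsilon}
\def\ov{\overline}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\ad}{ad}
\newcommand{\detp}{{\det}_{\p}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}

\begin{document}

\title{The Cattaneo--Torossian conjecture and a closed formula for the function $E$ of a symmetric pair}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cattaneo et Torossian ont attaché à toute paire symétrique une fonction $E(X,Y)$, définie par des graphes à deux couleurs, et ont conjecturé qu'elle vaut $1$ pour les algèbres de Lie vues comme paires symétriques. On démontre cette conjecture, ainsi qu'un critère plus général. On calcule ensuite $E$, pour toute paire symétrique, à l'aide de l'associateur d'Alekseev--Torossian.

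\medskip
Cattaneo and Torossian attached to every symmetric pair a function $E(X,Y)$, defined by two-coloured graphs, and conjectured that it equals $1$ for Lie algebras regarded as symmetric pairs. We prove this conjecture, together with a more general criterion. We then compute $E$, for every symmetric pair, in terms of the Alekseev--Torossian associator.
\end{abstract}

\section*{Introduction}

In \cite{To2}, building on \cite{KV}, \cite{Ro86} and \cite{Ko}, Torossian compared the convolution of invariant distributions on a symmetric space $G/K$ with the convolution on its tangent space $\p$. His method has two steps. One first computes with the ordinary Kontsevich graphs of the ambient Lie algebra $\g=\k\oplus\p$, with the bracket doubled, on configurations that have a mirror symmetry. The density of the symmetric space is then the square root of the density of $\g$, up to a defect of the form $\tr_\p-\tr_\k$. One next moves a marked point along the mirror, and Stokes's formula expresses the variation through adjoint vector fields and their divergence.

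\medskip
The present article applies this method to a problem raised some years later.

\medskip
Cattaneo and Torossian \cite{CT} applied the quantization of coisotropic submanifolds \cite{CF1,CF2} to $\k^\perp\subset\g^*$. The resulting product is governed by one function: $e^X\star e^Y=E(X,Y)\,e^{X+Y}$ for $X,Y\in\p$. On invariants it computes the composition of invariant differential operators, as does the $e$-function of Rouvière \cite{Ro14}; see also \cite{CRT}. They proved that $E=1$ for solvable pairs, for the pairs with an anti-invariant scalar product studied in \cite{AM05}, and for very symmetric pairs that are also quadratic. They left the following statement open, and observed that it implies the Kashiwara--Vergne conjecture.

\begin{conj}[\cite{CT}]
Let $\h$ be any finite-dimensional real Lie algebra. For $\h\times\h$, with the involution that exchanges the factors, $E$ is identically $1$.
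\end{conj}

The Kashiwara--Vergne conjecture has other proofs \cite{AM06,AT12,AET}. Neither these nor \cite{To2} decide the question, because the action of a function on invariant distributions does not determine the function. To my knowledge the conjecture has remained open beyond the cases treated in \cite{CT}.

\medskip
We first show that, for every symmetric pair, $\log E$ consists of the defect $\tr_\p-\tr_\k$ alone (Theorem \ref{thm:str}). It follows that $E=1$ as soon as
\[
\tr_\p(\ad Z)^{2n}=\tr_\k(\ad Z)^{2n}\qquad\text{for all }Z\in[\p,\p],\ n\ge1
\]
(Theorem \ref{thm:conj}). This condition covers the three known cases and all very symmetric pairs, so it proves the conjecture.

\medskip
We then deform $E$ by moving a point along the mirror. This gives, for every symmetric pair, a closed formula for $E$ as a Jacobian built from the Alekseev--Torossian associator (Theorem \ref{thm:closed}). As an application, the exponential map transports the convolution of germs of invariant distributions whenever the condition above holds (Theorem \ref{thm:conv}).

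\medskip
\noindent{\bf Credits:} Besides the method of \cite{To2}, the proofs rest on Kontsevich's vanishing lemma and, for Theorems \ref{thm:closed} and \ref{thm:conv}, on the associator of \cite{AT10}. Unfolding a half-plane is the classical method of images, by which the coloured forms of \cite{CF1} are built. Reversing the rim of a wheel is the device used in \cite{CT} for quadratic pairs. Extracting conjugators from an associator, and a cocycle from their Jacobian, follows \cite{AT12,AET}. Alekseev has announced \cite{Al} that even associators give $e$-functions with values in anti-cyclic words. This is the closest statement I know to Theorem \ref{thm:closed}; the announcement does not mention the graph function $E$.

\section{Recollections}

\subsection{Recollections on the Cattaneo--Felder formula}

\subsubsection{Configuration spaces}

Let $\HH$ be the upper half-plane. We write $C_{n,m}$ for the space of $n$ distinct \emph{aerial} points in $\HH$ and $m$ \emph{ground} points $z_1<\dots<z_m$ in $\R$, modulo real translations and dilations. We write $C_n$ for the space of $n$ distinct points of $\CC$ modulo translations and real dilations. The compactification $\ov C_{n,m}$ of \cite[\S5]{Ko} has two kinds of codimension one faces.
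\begin{itemize}
\item A cluster of $\nu\ge2$ aerial points collapses in $\HH$. The face is $C_\nu\times C_{n-\nu+1,m}$.
\item A cluster of $\nu$ aerial and $j$ consecutive ground points collapses to a real point. The face is $C_{\nu,j}\times C_{n-\nu,m-j+1}$.
\end{itemize}
We call the first factor \emph{inner}. Its dimension is $2\nu-3$ or $2\nu+j-2$ respectively.

\subsubsection{Angle forms}

For distinct $p,q\in\CC$ put $\theta(p,q)=\frac1{2\pi}\,d\arg(p-q)$. Then $\theta(q,p)=\theta(p,q)$ and $\theta(\bar p,\bar q)=-\theta(p,q)$. The two coloured forms of \cite{CF1,CT} are
\begin{equation}\label{eq:forms}
\theta_\e(p,q)=\theta(p,q)+\e\,\theta(p,\bar q),\qquad \e=\pm .
\end{equation}
For $z$ real they satisfy
\begin{equation}\label{eq:real}
\theta_+(p,z)=2\theta(p,z),\qquad \theta_-(z,q)=2\theta(z,q),\qquad \theta_-(p,z)=\theta_+(z,q)=0 .
\end{equation}
They extend smoothly to $\ov C_{n,m}$. On a face, $\theta_\e(p,q)$ comes from the inner factor if $p$ and $q$ both lie in the cluster, and from the outer factor otherwise. On the inner factor $C_\nu$ both colours give $\theta$.

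\begin{lem}\label{lem:angles}
{\rm(a)} If $\ell_1,\dots,\ell_N:\R^N\to\CC$ are nonzero real-affine maps, then $\int_{\R^N}\big|\bigwedge_j\frac1{2\pi}d\arg\ell_j\big|\le1$.

{\rm(b)} For $\nu\ge3$, a product of $2\nu-3$ forms $\theta$ has integral zero over $C_\nu$. For $n\ge1$, a product of $2n$ forms $\theta(p,q)$, with $p,q$ among $v_1,\dots,v_n,0,1$, has integral zero over $(v_1,\dots,v_n)\in\CC^n$.

{\rm(c)} For fixed $p,q$, one has $\int_{v\in\HH}\theta_\e(p,v)\wedge\theta_\e(v,q)=0$.
\end{lem}

\noindent{\bf Proof:} (a) The fibres of the map $(\arg\ell_j)_j$ to the torus are convex. The map is therefore injective on the set where it is a local diffeomorphism.

(b) The first assertion is Kontsevich's vanishing lemma \cite[\S6.6]{Ko}. For the second, write $C_{n+2}$ as the product of a circle and a dense open subset of $\CC^n$, and multiply the form by the angle form of the last two points.

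(c) The form changes sign under $v\mapsto\bar v$, so the integral is half the integral over $\CC$. The latter is a combination of integrals of $\theta(v,p')\wedge\theta(v,q')$. Each of these changes sign under $v\mapsto p'+q'-v$. $\Box$

\subsubsection{Coloured graphs and their weights}

A graph $\G$ has $n$ numbered aerial vertices and $m$ ground vertices. An ordered pair of edges starts from each aerial vertex, and there are no loops. A colouring $\e$ gives a sign to every edge. The edges that end on the ground are called \emph{leaves} and have colour $+$. The weight is
\[
w_{\G,\e}(z)=\int_{\HH^n}\ \bigwedge_{e=(p,q)}\theta_{\e(e)}(p,q),
\]
where the two forms of each vertex are written consecutively and in their order. A double edge of one colour gives weight zero, so we need not exclude it.

Let $\pi$ be a Poisson bivector on a vector space, and let $C$ be a coisotropic subspace with a chosen complement. To define $B_{\G,\e}(f,g)$, put $\pi$ at the aerial vertices and functions $f,g$ on $C$ at two ground vertices. An edge of colour $+$ differentiates its target along $C$, and an edge of colour $-$ does so along the complement. One then multiplies and restricts to $C$. The Cattaneo--Felder product is
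\begin{equation}\label{eq:star}
f\star g=fg+\sum_{n\ge1}\frac{h^n}{n!}\sum_{\G,\e}w_{\G,\e}(0,1)\,B_{\G,\e}(f,g).
\end{equation}

\subsection{The linear case}

\subsubsection{Symmetric pairs}

Let $(\g,\sigma)$ be a finite-dimensional real Lie algebra with an involution, and let $\k$ and $\p$ be the eigenspaces for $1$ and $-1$. Let $G$ be the simply connected group and $K$ the connected subgroup with Lie algebra $\k$. For $k\in K$ we write $kX$ for $\mathrm{Ad}(k)X$, and $\detp k$ for the determinant of this action on $\p$. We put
\[
J(X)=\detp\Big(\frac{\sinh\ad X}{\ad X}\Big),\qquad \str M=-\tr_\g(\sigma M)\quad(M\in\mathrm{End}\,\g).
\]
If $M$ commutes with $\sigma$, then $\str M=\tr_\p M-\tr_\k M$. For $X\in\p$ the operator $\ad X$ anticommutes with $\sigma$, so
\begin{equation}\label{eq:anti}
\str(\ad X\circ M+M\circ\ad X)=0 .
\end{equation}
The pair is \emph{very symmetric} \cite{Ro86} if some linear bijection of $\g$ commutes with $\ad\g$ and exchanges $\k$ and $\p$. For $\h\times\h$, the map $(X,Y)\mapsto(X,-Y)$ is such a bijection.

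\subsubsection{Geometry of the graphs}

We take $C=\k^\perp\subset\g^*$ with complement $\p^\perp$, the bivector $\pi=\frac12\sum[e_i,e_j]\,\partial_i\otimes\partial_j$, and $h=1$. Another normalization would only rescale the variables of $E$. An edge of colour $+$ now carries an index of $\p$, and an edge of colour $-$ an index of $\k$. At the ground vertices we put $e^{X_1},\dots,e^{X_m}$ with $X_i\in\p$.

Since $\pi$ is linear, an aerial vertex receives at most one edge. If we ignore connections through the ground, a connected graph is therefore of one of two types.
\begin{itemize}
\item A \emph{Lie tree} $T$ is a planar binary rooted tree whose leaves end on the ground. It defines a Lie monomial $T(X_1,\dots,X_m)$, computed with the bracket $\frac12[\ ,\ ]$.
\item A \emph{wheel} has a rim $v_1\to v_2\to\dots\to v_r\to v_1$ with $r\ge2$. The other edge of $v_i$ goes to the root of a Lie tree $T_i$, which may be reduced to a ground vertex.
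\end{itemize}
We also need \emph{pointed trees}. The graph $T^{(i)}$ is a Lie tree with one more edge, of colour $-$, from the ground vertex $z_i$ to the root. The form of this edge is written first, and the weight is a $1$-form in $z$.

Let $\e_1,\e_2$ be the colours leaving an aerial vertex and $\e_0$ the colour entering it. At the root of a Lie tree we set $\e_0=+$, because $\k$ vanishes on $C$. The grading of $\g$ shows that a colouring contributes only if
\begin{equation}\label{eq:rule}
\e_0\e_1\e_2=-1\quad\text{at every aerial vertex.}
\end{equation}
From now on all colourings satisfy \eqref{eq:rule}. A pointed tree has one colouring if its number of leaves is even, and none otherwise. A wheel has two colourings if its number of leaves is even, and none otherwise. These two are opposite on the rim and agree elsewhere.

\subsubsection{The density function}

Let $[T_1,\dots,T_r]$ be the wheel above, with the rim edge second at each $v_i$. Let $w_\pm[T_1,\dots,T_r]$ be its weight when the edge $(v_r,v_1)$ has colour $\pm$. The sum of all wheels is
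\begin{equation}\label{eq:logE}
\log E_z=\sum_{r\ge2}\frac1r\sum_{T_1,\dots,T_r}
\Big(w_+[T_1,\dots,T_r]\,\tr_\p+w_-[T_1,\dots,T_r]\,\tr_\k\Big)\big(\ad T_1\cdots\ad T_r\big),
\end{equation}
where the total number of leaves is even. For $z=(0,1)$ this defines the function $E(X,Y)$ of \cite{CT}. Weights and symbols are multiplicative over components, so $e^X\star e^Y$ is the product of $E(X,Y)e^{X+Y}$ and the exponential of the sum of the Lie trees.

By Lemma \ref{lem:angles}(a) the weights grow at most exponentially with $n$, and so does the number of tuples of planar trees. As in \cite{ADS}, all our series therefore converge near the origin.

\subsection{Tangential maps}

A \emph{tangential map} of $\p^m$ is a germ $\Psi(X)=(g_1X_1,\dots,g_mX_m)$, given together with its \emph{conjugators} $g_i=g_i(X)\in K$. These are analytic and $g_i(0)=1$. The density of $\Psi$ is
\[
\Delta_\Psi=\det D\Psi\Big/\prod_i\detp g_i ,
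\]
and it satisfies $\Delta_{\Psi\circ\Psi'}=(\Delta_\Psi\circ\Psi')\,\Delta_{\Psi'}$. For $F=(F_1,\dots,F_m)$ with values in $\k^m$, put
\[
\tau(F)=\sum_i\tr_\p(\ad X_i\circ D_{X_i}F_i).
\]
Let $\Psi_s$ be the flow of $\dot X_i=[F_i,X_i]$, with conjugators given by $\dot g_i=F_i\,g_i$. Liouville's formula gives
\begin{equation}\label{eq:liouville}
\frac{d}{ds}\log\Delta_{\Psi_s}=-\tau(F)\circ\Psi_s .
\end{equation}

\subsection{The Alekseev--Torossian associator}\label{sec:AT}

For a graph $\G$, let $I_\G=\int_{\CC^n}\bigwedge_e\theta(p,q)$ be its uncoloured weight over the whole plane. For distinct $z_1,\dots,z_m\in\CC$, consider the $1$-forms
\begin{equation}\label{eq:F}
F_i=\sum_{j\ne i}\theta(z_i,z_j)\,2X_j+\sum_T I_{T^{(i)}}\;T(2X_1,\dots,2X_m),
\end{equation}
where $T$ runs over the Lie trees with $n\ge1$ aerial vertices. The system $dX_i=[F_i,X_i]$ is the flat connection $\omega_m^\infty$ of \cite{AT10}, written as an equation on points and in the variables $2X_i$.

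On real configurations the first sum vanishes. Conjugating all aerial points multiplies $I_{T^{(i)}}$ by $(-1)^{n+1}$, so only trees with an even number $n+1$ of leaves remain. Thus $F_i$ maps $\p^m$ to $\k$. For two real points $F_i=0$, since angles are invariant under translations and dilations.

For $z=(0,s,1)$ the coefficients of $F_i$ are integrable over $[0,1]$, by Lemma \ref{lem:angles}(a). Let $\Phi_s$ be the transport from $0$ to $s$, and put $\Phi=\Phi_1$. The conjugators $g_1,g_2,g_3$ of $\Phi$ are exponentials of even Lie series. If one variable is $0$, the conjugators of the other two equal $1$, by the remark on two points.

Let $R$ be the transport along a half-turn of two points. Its conjugators are $e^{X_1+X_2}e^{-X_i}$. We use the usual superscripts. For instance $f^{12,3}=f(X_1+X_2,X_3)$, and $\Phi^{12,3,4}$ applies $g_1(X_1+X_2,X_3,X_4)$ to both $X_1$ and $X_2$. Variables absent from a superscript are left fixed.

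\begin{known}[\cite{AT10}]
The map $\Phi$ preserves $X_1+X_2+X_3$. The following identities hold in free Lie algebras:
\begin{align}
\Phi^{1,2,34}\circ\Phi^{12,3,4}&=\Phi^{2,3,4}\circ\Phi^{1,23,4}\circ\Phi^{1,2,3},\label{eq:pent}\\
R^{12,3}&=\Phi^{3,1,2}\circ R^{1,3}\circ(\Phi^{1,3,2})^{-1}\circ R^{2,3}\circ\Phi^{1,2,3}.\label{eq:hex}
\end{align}
\end{known}

By \cite{SW}, $\Phi$ comes from an even Drinfeld associator. In a free Lie algebra, the conjugator of $X_i$ is determined by the map up to a right factor $e^{cX_i}$. We may therefore equate the conjugators of $X_i$ on the two sides of \eqref{eq:pent} or \eqref{eq:hex}, after setting $X_i=0$.

\section{Reflection and deformation methods for the function $E$}

\subsection{Computation of the coloured weights}

Can the coloured weights be expressed through the ordinary graphs of $\g$? In \cite{To2} the mirror is applied to a whole graph at once. Here the mirror is the real axis, and we apply it to one vertex at a time.

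For an edge $e=(p,q)$, let $I_{\G,e}$ be the integral $I_\G$ with $\theta(p,q)$ replaced by $\theta(p,\bar q)$ on that edge.

\begin{prop}\label{prop:unfold}
Let $\G$ be connected, with $n\ge1$ aerial vertices and $l$ leaves, and let $\e$ satisfy \eqref{eq:rule}. For any position of the ground points,
\[
w_{\G,\e}=
\begin{cases}
2^{l-1}I_\G&\text{if $\G$ is a Lie tree,}\\
2^{l}I_\G&\text{if $\G$ is a pointed tree,}\\
2^{l-1}\big(I_\G+\e(e)\,I_{\G,e}\big)&\text{if $\G$ is a wheel and $e$ lies on its rim.}
\end{cases}
\]
\end{prop}

\noindent{\bf Proof:} Call an edge internal if both its ends are aerial. For a set $S$ of internal edges, let $\Omega_S$ be the product in which an edge $(p,q)$ carries $\theta(p,\bar q)$ if it belongs to $S$, and $\theta(p,q)$ otherwise. Put $\e^S=\prod_{e\in S}\e(e)$. By \eqref{eq:forms} and \eqref{eq:real},
\begin{equation}\label{eq:expand}
w_{\G,\e}=2^{l'}\sum_S\e^S\int_{\HH^n}\Omega_S ,
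\end{equation}
where $l'=l+1$ for a pointed tree and $l'=l$ otherwise. Each integral converges absolutely.

Let $v$ be an aerial vertex, $\partial v$ the set of internal edges that touch it, and $\rho_v$ the map that conjugates the point $v$ alone. Write $+$ for the symmetric difference of sets. Under $\rho_v$, each of the two outgoing edges produces a sign $-1$. An incoming internal edge produces no sign, and an incoming edge from the ground produces $-1$. Hence
\[
\rho_v^*\Omega_S=\eta\,\Omega_{S+\partial v},
\]
where $\eta=-1$ at the root of a pointed tree and $\eta=1$ elsewhere. In every case $\eta\,\e^{\partial v}=\e_0\e_1\e_2=-1$. Therefore
\[
\rho_v^*\big(\e^S\Omega_S\big)=-\,\e^{S+\partial v}\,\Omega_{S+\partial v}.
\]

For a set $U$ of aerial vertices, put $\partial U=\sum_{v\in U}\partial v$. Let $\HH_U\subset\CC^n$ be the chamber in which exactly the points of $U$ lie below the real axis. Since each $\rho_v$ reverses the orientation, we get
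\[
\e^{S+\partial U}\int_{\HH^n}\Omega_{S+\partial U}=\e^S\int_{\HH_U}\Omega_S .
\]
The graph is connected, so the map $U\mapsto\partial U$ is two-to-one. Summing over $U$ gives
\[
\sum_{S'\in S+\mathrm{Im}\,\partial}\e^{S'}\int_{\HH^n}\Omega_{S'}=\frac12\,\e^S\int_{\CC^n}\Omega_S .
\]
A tree has $n-1$ internal edges, so $\partial$ is onto. A wheel has $n$ internal edges, and $\mathrm{Im}\,\partial$ consists of the sets that contain an even number of rim edges. Its two cosets are represented by $\emptyset$ and $\{e\}$. Substitution in \eqref{eq:expand} ends the proof. $\Box$

\subsection{The square root of the density and its defect}

Let $I'[T_1,\dots,T_r]$ be $I_{\G,e}$ for $\G=[T_1,\dots,T_r]$, $e=(v_r,v_1)$ and $z=(0,1)$. In the completed free associative algebra on $X,Y$, put
\[
W(X,Y)=\sum_{r\ge2}\frac1r\sum_{T_1,\dots,T_r}I'[T_1,\dots,T_r]\;T_1(X,Y)\cdots T_r(X,Y),
\]
where the total number of leaves is even. Define $W^0$ in the same way, with $I_\G$ in place of $I_{\G,e}$. Extend $\ad$ to the enveloping algebra. By Proposition \ref{prop:unfold}, formula \eqref{eq:logE} becomes
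\begin{equation}\label{eq:split}
\log E(X,Y)=\tfrac12\tr_\g\ad W^0(2X,2Y)+\tfrac12\str\ad W(2X,2Y).
\end{equation}
This is the pattern of \cite{To2}. The first term is the logarithm of the square root of the uncoloured density of $\g$, with doubled bracket. The second is the defect.

\begin{theo}\label{thm:str}
For every symmetric pair and all $X,Y\in\p$ near $0$, one has $e^X\star e^Y=E(X,Y)\,e^{X+Y}$ and
\[
\log E(X,Y)=\tfrac12\,(\tr_\p-\tr_\k)\,\ad W(2X,2Y).
\]
The universal series $W$ is fixed by the antipode, that is, by the anti-automorphism equal to $-1$ on Lie elements.
\end{theo}

\noindent{\bf Proof:} With two ground points, $I_\G=0$ for every Lie tree and every wheel, by Lemma \ref{lem:angles}(b). By Proposition \ref{prop:unfold} the Lie trees do not contribute, which recovers the first formula, due to \cite{CT}. Moreover $W^0=0$, so \eqref{eq:split} gives the second formula.

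Now reverse the rim of $[T_1,\dots,T_r]$. We obtain $[T_r,\dots,T_1]$, with distinguished edge $(v_1,v_r)$. Each rim form is now attached to the neighbouring vertex. This is a cyclic permutation of $r$ forms of degree one, of sign $(-1)^{r-1}$. The forms themselves are unchanged, except that $\theta(v_1,\bar v_r)=-\theta(v_r,\bar v_1)$. Hence
\[
I'[T_r,\dots,T_1]=(-1)^r\,I'[T_1,\dots,T_r].
\]
The antipode sends $T_1\cdots T_r$ to $(-1)^rT_r\cdots T_1$, so it fixes $W$. $\Box$

\medskip
\noindent{\bf Remark:} The series $W(X,X)$ is a combination of positive powers of $X$. By the antipode symmetry, the quadratic part of $W$ is a combination of $X^2$, $Y^2$ and $XY+YX$. So \eqref{eq:anti} gives
\begin{equation}\label{eq:normE}
E(X,X)=1,\qquad \log E\ \text{ has no term of degree}\le2 .
\end{equation}

\subsection{The very symmetric case and the conjecture}

It remains to see when the defect vanishes. This can be tested on $[\p,\p]$.

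\begin{theo}\label{thm:conj}
Let $(\g,\sigma)$ be a symmetric pair such that
\begin{equation}\label{eq:crit}
\tr_\p(\ad Z)^{2n}=\tr_\k(\ad Z)^{2n}\qquad\text{for all }Z\in[\p,\p]\text{ and }n\ge1 .
\end{equation}
Then $E=1$. In particular $E=1$ for every very symmetric pair, and the Cattaneo--Torossian conjecture is true.
\end{theo}

\noindent{\bf Proof:} Put $\k_0=[\p,\p]$ and $\g_0=\k_0\oplus\p$. Write $u\mapsto\check u$ for the antipode of $U(\g_0)$, and $U^+$ for augmentation ideals. Let $N$ be the span of the elements $Xu+uX$, with $X\in\p$ and $u\in U(\g_0)$. For $X\in\p$, the product $Xu$ differs from $\frac12(Xu+uX)$ by $\frac12[X,u]$, which has lower degree. The Poincaré--Birkhoff--Witt theorem and induction on the degree then give
\[
U^+(\g_0)=U^+(\k_0)+N .
\]

Consider the linear form $\lambda(u)=\str\ad(u+\check u)$. The antipode preserves $N$, so $\lambda$ vanishes on $N$ by \eqref{eq:anti}. The space $U^+(\k_0)$ is spanned by the powers $Z^n$, with $Z\in\k_0$ and $n\ge1$, and
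\[
\lambda(Z^n)=\big(1+(-1)^n\big)\str(\ad Z)^n=0
\]
by \eqref{eq:crit}. So $\lambda$ vanishes on $U^+(\g_0)$. By Theorem \ref{thm:str}, $\log E=\frac14\lambda\big(W(2X,2Y)\big)=0$.

For a very symmetric pair, $\p$ and $\k$ are isomorphic $\k$-modules, so \eqref{eq:crit} holds. $\Box$

\medskip
\noindent{\bf Conclusion:} No invariant scalar product is needed. Condition \eqref{eq:crit} holds whenever the $[\p,\p]$-modules $\p\oplus\p^*$ and $\k\oplus\k^*$ have the same nontrivial composition factors, counted with multiplicity. This includes solvable pairs, where $[\p,\p]$ acts nilpotently, and the pairs of \cite{AM05}, where $\p\simeq\k^*$. It also includes $\h\otimes\R[t]/(t^{2N})$ with the involution $t\mapsto-t$, for any Lie algebra $\h$.

\subsection{Deformation along the mirror}

We now compute $E$ for an arbitrary pair. As in \cite{To2}, we place three ground points at $0,s,1$ and move the middle one. Write $E_s(X_1,X_2,X_3)$ for the density \eqref{eq:logE}. The equation below has the same shape as those of \cite{To1,To2}, but its trace is taken on $\p$.

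\begin{prop}\label{prop:ode}
With the forms $F_i$ of \eqref{eq:F}, one has for $0<s<1$
\[
d\log E_s=\sum_{i=1}^3[X_i,F_i]\cdot\partial_{X_i}\log E_s+\tau(F).
\]
\end{prop}

\noindent{\bf Proof:} The form of a wheel with $n$ aerial vertices is a closed $2n$-form on $\ov C_{n,3}$. We apply Stokes's formula between two values of $s$. A face contributes only if the number of edges inside the cluster equals the dimension of the inner factor. If the cluster lies on the real axis, then by \eqref{eq:real} the edges that leave it must have colour $-$, and those that enter it colour $+$. Let $\nu$ be the number of aerial vertices in the cluster.

\smallskip
\emph{1. The cluster lies in $\HH$.} For $\nu\ge3$ the contribution vanishes by Lemma \ref{lem:angles}(b). For $\nu=2$ one edge is contracted, and its integral does not depend on its colour. We obtain a vertex with three outgoing edges. The three ways of splitting this vertex cancel by the Jacobi identity.

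\smallskip
\emph{2. The cluster contains the three ground points.} There are at most $2\nu$ inner edges, and the inner dimension is $2\nu+1$. There is no contribution.

\smallskip
\emph{3. The cluster lies on the real axis and contains no ground point.} Suppose that an edge enters it at a vertex $v$. The inner edges that can be reached from $v$ form a tree, because each vertex receives only one edge. All terminal edges of this tree leave the cluster, so they have colour $-$. By \eqref{eq:rule} the entering edge has colour $-$ as well, and the form vanishes.

If no edge enters, there are exactly $\nu$ inner edges. So $\nu=2\nu-2$, and the cluster is a rim with two vertices $p,q$. The inner form is a multiple of $\theta(p,q)\wedge\theta(p,\bar q)$. Exchanging $p$ and $q$ changes its sign and preserves the orientation of $C_{2,0}$. Its integral is therefore zero.

\smallskip
\emph{4. The cluster contains exactly one ground point $z_i$.} The inner dimension is $2\nu-1$, so exactly one edge leaves the cluster. Let $v$ be its source.

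Suppose $\nu\ge2$. Fix the scale with another aerial point, and integrate first over $v$. The result is zero unless $v$ has both an incoming and an outgoing inner edge. These two edges have the same colour by \eqref{eq:rule}, so the result is again zero, by Lemma \ref{lem:angles}(c).

There remains $\nu=1$. Then $v$ has an edge to $z_i$, an edge of colour $-$ to a vertex $q$, and an incoming edge of colour $+$ from a vertex $p$. The vertex $q$ is aerial, since leaves have colour $+$. The two orderings of the edges of $v$ contribute equally. We may thus put the edge to $z_i$ first and use the full bracket at $v$.

The form $\theta_+(v,z_i)$ has integral $1$ over the small half-circle around $z_i$. The sign in Stokes's formula is the one given by $d\theta(\cdot,z_i)=\delta_{z_i}$. No other sign appears, because the fibres have even dimension and the forms of the other vertices come in pairs. The boundary term is therefore obtained by setting $v=z_i$ and replacing the two forms of $v$ by $\theta_-(z_i,q)$. By Proposition \ref{prop:unfold},
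\[
\sum_T w_{T^{(i)},\e}\;T(X_1,X_2,X_3)=F_i .
\]

If $(v,q)$ is not on the rim, the tree $T$ rooted at $q$ becomes a separate pointed tree $T^{(i)}$. What remains is a wheel with a marked leaf $(p,z_i)$, on which $X_i$ is replaced by $[X_i,T]$. The weight is the product of the two weights. These terms add up to $[X_i,F_i]\cdot\partial_{X_i}\log E_s$.

If $(v,q)$ is on the rim, the wheel opens into a pointed tree $T^{(i)}$ with root $q$ and a marked leaf $(p,z_i)$. This leaf has colour $+$, so the trace is taken on $\p$. The sum over the marked leaf is $\tr_\p(\ad X_i\circ D_{X_i}T)$. These terms add up to $\tr_\p(\ad X_i\circ D_{X_i}F_i)$. $\Box$

\subsection{Computation of the density at the end points}

\begin{prop}\label{prop:cocycle}
The function $E$ satisfies
\begin{equation}\label{eq:cocycle}
E^{1,2}E^{12,3}=\Delta_\Phi\cdot\big(E^{2,3}E^{1,23}\big)\circ\Phi .
\end{equation}
\end{prop}

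\noindent{\bf Proof:} By Proposition \ref{prop:ode} and \eqref{eq:liouville}, the function $\Delta_{\Phi_s}\cdot(E_s\circ\Phi_s)$ does not depend on $s$.

The limit of $\log E_s$ at $s=0$ is the sum over the faces whose cluster contains $z_1$ and $z_2$, but not $z_3$. The inner dimension is $2\nu$, so no edge leaves the cluster. If $\nu=0$, we obtain $\log E(X_1+X_2,X_3)$. If the cluster meets the rim, it contains the whole wheel, and we obtain $\log E(X_1,X_2)$. Otherwise the cluster is a nonempty union of Lie trees on two ground points, each entered by an edge of colour $+$. Their weights vanish by Proposition \ref{prop:unfold} and Lemma \ref{lem:angles}(b).

Thus $E_s$ tends to $E^{1,2}E^{12,3}$ at $s=0$. In the same way it tends to $E^{2,3}E^{1,23}$ at $s=1$. $\Box$

\subsection{A closed formula for $E$}

We construct a second solution of \eqref{eq:cocycle} directly from $\Phi$. For $X,Y\in\p$ near $0$, define elements of $K$ by
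\[
\alpha=g_1(0,X,Y),\qquad\beta=g_2(X,0,Y),\qquad\gamma=g_3(X,Y,0),
\]
\[
a=\alpha,\qquad b=\alpha\beta^{-1},\qquad k=\alpha\beta^{-1}\gamma .
\]
Let $\Delta(X,Y)$ be the density of the tangential map $\mu(X,Y)=(aX,bY)$. The conjugators of $X_3=0$ in \eqref{eq:hex} give $\alpha\,e^X\beta^{-1}e^Y\gamma=e^{X+Y}$, that is,
\begin{equation}\label{eq:triangle}
e^{aX}\,e^{bY}\,k=e^{X+Y}.
\end{equation}
So $\mu$ turns the Campbell--Hausdorff law of the symmetric space into addition. Put
\[
\widetilde E(X,Y)=\Big(\frac{J(X)J(Y)}{J(X+Y)}\Big)^{1/2}\,(\detp k)^{-1/2}\,\Delta(X,Y).
\]

\begin{lem}\label{lem:second}
The function $\widetilde E$ satisfies \eqref{eq:cocycle}.
\end{lem}

\noindent{\bf Proof:} In \eqref{eq:pent}, set each of the four variables equal to $0$ in turn, rename the others $X_1,X_2,X_3$, and compare the conjugators of the zero variable. Let a prime denote evaluation at $\Phi(X_1,X_2,X_3)$. We obtain
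\begin{equation}\label{eq:four}
\begin{aligned}
\alpha'^{\,1,23}\,g_1&=\alpha^{12,3}\,\alpha^{1,2},&\qquad
\beta'^{\,1,23}\,g_1&=\alpha'^{\,2,3}\,g_2\,\beta^{1,2},\\
g_3\,\beta^{12,3}&=\beta'^{\,2,3}\,g_2\,\gamma^{1,2},&
g_3\,\gamma^{12,3}&=\gamma'^{\,2,3}\,\gamma'^{\,1,23}.
\end{aligned}
\end{equation}
Let $\hat\mu$ be the tangential map of $\p^3$ with conjugators $(a^{1,2},b^{1,2},k^{1,2})$. Put $\Psi_L=\hat\mu\circ\mu^{12,3}$ and $\Psi_R=\mu^{2,3}\circ\mu^{1,23}$. Since Lie series are $K$-equivariant, the conjugators of these maps are
\begin{align*}
\Psi_L&:\quad\big(a^{12,3}a^{1,2},\ \ a^{12,3}b^{1,2},\ \ a^{12,3}k^{1,2}(\beta^{12,3})^{-1}\big),\\
\Psi_R&:\quad\big(a^{1,23},\ \ b^{1,23}a^{2,3},\ \ b^{1,23}b^{2,3}\big).
\end{align*}
The first three relations of \eqref{eq:four} show successively that the three conjugators of $\Psi_R\circ\Phi$ equal those of $\Psi_L$. Hence $\Psi_L=\Psi_R\circ\Phi$.

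In the coordinates $(X_1+X_2,X_3,X_1)$ the differential of $\mu^{12,3}$ is block triangular, so its density is $\Delta^{12,3}$. Likewise $\mu^{1,23}$, $\mu^{2,3}$ and $\hat\mu$ have densities $\Delta^{1,23}$, $\Delta^{2,3}$ and $\Delta^{1,2}$. As $\Delta$ is invariant under the diagonal action of $K$, we get
\[
\Delta^{1,2}\Delta^{12,3}=\Delta_\Phi\cdot\big(\Delta^{2,3}\Delta^{1,23}\big)\circ\Phi .
\]
Next apply $\detp$ to the four relations \eqref{eq:four} and eliminate the $g_i$. This gives
\[
\detp\big(k^{1,2}k^{12,3}\big)=\detp\big(k'^{\,2,3}k'^{\,1,23}\big).
\]
Finally, on each side of \eqref{eq:cocycle} the factors $J$ give the square root of $J(X_1)J(X_2)J(X_3)/J(X_1+X_2+X_3)$, which is invariant under $\Phi$. $\Box$

\begin{lem}\label{lem:norm}
The function $\widetilde E$ satisfies \eqref{eq:normE}.
\end{lem}

\noindent{\bf Proof:} The terms of degrees two and three in \eqref{eq:triangle} give, up to terms of degree four,
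\[
\log a=-\tfrac16[X,Y],\qquad\log b=-\tfrac13[X,Y],\qquad\log k=-\tfrac12[X,Y].
\]
Write $x=\ad X$ and $y=\ad Y$. The logarithms of the three factors of $\widetilde E$ begin respectively with
\[
-\tfrac1{12}\tr_\p(xy+yx),\qquad\tfrac14\tr_\p(xy-yx),\qquad\tr_\p\big(-\tfrac16xy+\tfrac13yx\big).
\]
These add up to zero.

At a point $(X,X)$ we have $a=b=k=1$. The differential of $\mu$ is the identity on the diagonal. On the quotient, identified with $\p$ by $(V,V')\mapsto V'-V$, it acts by $\psi(x)$, where $\psi$ is an even series with $\psi(0)=1$ that does not depend on the pair. Thus $\Delta(X,X)=\detp\psi(x)$.

We compute $\psi$ in the hyperbolic plane of curvature $-1$. Take $X,Y$ of the same small length $r$, making an angle $\vartheta$. Let $\vartheta'$ be the angle between $aX$ and $bY$. Since $x^2=r^2$ on the line orthogonal to $X$, we have $\vartheta'=\psi(r)\vartheta+o(\vartheta)$. By \eqref{eq:triangle}, the isosceles triangle with equal sides $r$ and apex angle $\pi-\vartheta'$ has base $|X+Y|=2r\cos(\vartheta/2)$. Therefore
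\[
\sinh\big(r\cos(\vartheta/2)\big)=\sinh r\,\cos(\vartheta'/2).
\]
The terms in $\vartheta^2$ give $\psi(r)^2=r\coth r$. So for every pair
\[
\Delta(X,X)^2=\detp(x\coth x)=J(2X)/J(X)^2,
\]
which means that $\widetilde E(X,X)=1$. $\Box$

\begin{theo}\label{thm:closed}
For every symmetric pair and all $X,Y\in\p$ near $0$,
\[
E(X,Y)=\Big(\frac{J(X)J(Y)}{J(X+Y)}\Big)^{1/2}\ \frac{\det_{\p\times\p}D\mu(X,Y)}{\detp a\ \detp b\ (\detp k)^{1/2}}\,.
\]
\end{theo}

\noindent{\bf Proof:} We must show that $E=\widetilde E$. Suppose not, and let $c$ be the nonzero homogeneous term of lowest degree $N$ in $\log(E/\widetilde E)$. By \eqref{eq:normE} and Lemma \ref{lem:norm}, $N\ge3$ and $c(X,X)=0$. Since $\Phi$ is tangent to the identity, Proposition \ref{prop:cocycle} and Lemma \ref{lem:second} give
\[
c^{1,2}+c^{12,3}=c^{2,3}+c^{1,23}.
\]
So $c$ defines a central extension of the additive group $\p$ by $\R$. Its commutator $c(X,Y)-c(Y,X)$ is bi-additive and homogeneous of degree $N\ne2$, hence zero. The extension is therefore commutative. Computing $X+X+Y+Y$ in it in two ways gives
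\[
c(2X,2Y)+c(X,X)+c(Y,Y)=2c(X,Y)+c(X+Y,X+Y).
\]
Thus $(2^N-2)\,c=0$, a contradiction. $\Box$

\subsection{Application to the convolution of $K$-invariant distributions}

Two germs of distributions $u,v$ at $0\in\p$ have \emph{compatible supports} if there is a constant $M$ such that $|X|+|Y|\le M|X+Y|$ for all small $X\in\mathrm{supp}\,u$ and $Y\in\mathrm{supp}\,v$. A half-density on $G/K$ is a smooth function $\varphi$ on $G$ with $\varphi(gk)=(\detp k)^{1/2}\varphi(g)$ for all $g\in G$ and $k\in K$.

\begin{theo}\label{thm:conv}
Let $(\g,\sigma)$ be any symmetric pair, and let $u,v$ be $\ad\k$-invariant germs with compatible supports. For every half-density $\varphi$ supported close enough to the origin of $G/K$,
\[
\Big\langle u\otimes v,\ J(X)^{\frac12}J(Y)^{\frac12}\,\varphi(e^Xe^Y)\Big\rangle
=\Big\langle u\otimes v,\ E(X,Y)\,J(X+Y)^{\frac12}\,\varphi(e^{X+Y})\Big\rangle .
\]
In particular, under \eqref{eq:crit}, the map $u\mapsto\exp_*(J^{1/2}u)$ carries convolution on $\p$ to convolution on $G/K$, taken with respect to half-densities.
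\end{theo}

\noindent{\bf Proof:} We use the standard argument of \cite{KV,Ro86}. The tangential maps $\mu_t(X,Y)=t^{-1}\mu(tX,tY)$ join the identity to $\mu$. For a test function $f$ supported near $(0,0)$, put $f_t=\Delta_{\mu_t}\cdot(f\circ\mu_t)$. Differentiating $\mu_t^{-1}\circ\mu_{t'}$ at $t'=t$, we find $\k$-valued functions $H=(H_1,H_2)$ such that
\[
\partial_tf_t=\big([H_1,X]\cdot\partial_X+[H_2,Y]\cdot\partial_Y-\tau(H)\big)f_t .
\]
Write $H_i=\sum_jH_i^jZ_j$ in a basis $(Z_j)$ of $\k$. The right side equals
\[
\sum_j\Big([Z_j,X]\cdot\partial_X(H_1^jf_t)+[Z_j,Y]\cdot\partial_Y(H_2^jf_t)\Big),
\]
and $u\otimes v$ annihilates this by invariance. Hence
\[
\langle u\otimes v,f\rangle=\langle u\otimes v,\Delta\cdot(f\circ\mu)\rangle .
\]

Take $f=J(X)^{1/2}J(Y)^{1/2}\varphi(e^Xe^Y)$, multiplied by a fixed cut-off function with small support and equal to $1$ near $(0,0)$. The supports are compatible, so the cut-off affects neither side once the support of $\varphi$ is small enough. By \eqref{eq:triangle},
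\[
\varphi(e^{aX}e^{bY})=(\detp k)^{-1/2}\varphi(e^{X+Y}).
\]
Since $J$ is $K$-invariant, Theorem \ref{thm:closed} gives the formula. The last assertion follows from Theorem \ref{thm:conj}. $\Box$

\bigskip
\noindent{\bf Final remarks:}
\begin{enumerate}
\item For distributions supported at $0$, the formula of Theorem \ref{thm:conv} is the comparison between the Cattaneo--Felder and Rouvière products \cite{CT,CRT}. Rouvière obtains a formula of this kind for germs, with his own choice of conjugators \cite{Ro14}. Theorem \ref{thm:closed} is finer than either statement, since it identifies the function $E$ itself.

\item The conjecture has a non-linear version, which is also true. Let $\pi$ be any Poisson structure on $\R^d$. Equip $\R^d\times\R^d$ with $\pi\oplus(-\pi)$, and let $C$ be the diagonal, with the antidiagonal as complement. Then \eqref{eq:star} gives $f\star g=fg$ for all $f,g$.

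Indeed, choose one of the two summands of the bivector at each aerial vertex, and sum over the colours. An edge between vertices of the same type then carries $\theta(p,q)$, and an edge between different types carries $\theta(p,\bar q)$. A leaf carries $\frac12\theta_+=\theta$. Now conjugate the points of the second type. At each of them the signs of the two outgoing edges cancel, and the change of orientation cancels the sign of $-\pi$. The sum over the types is therefore $I_\G$ times the uncoloured operator of $\pi$. It vanishes by Lemma \ref{lem:angles}(b).

\item Consider real hyperbolic space of dimension $n$. The map $\mu$ commutes with rotations and preserves $|X|$ and $|Y|$. It replaces the angle $\vartheta$ between $X$ and $Y$ by the angle $\vartheta'$ such that
\[
\cosh|X+Y|=\cosh|X|\cosh|Y|+\sinh|X|\sinh|Y|\cos\vartheta' .
\]
So $\Delta=(\sin\vartheta'/\sin\vartheta)^{n-3}\,d\cos\vartheta'/d\cos\vartheta$. With $S(X)=\sinh|X|/|X|$, Theorem \ref{thm:closed} sums all the coloured wheels:
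\[
E(X,Y)=\Big(\frac{S(X)S(Y)}{S(X+Y)}\cdot\frac{\sin^2\vartheta'}{\sin^2\vartheta}\Big)^{(n-3)/2}.
\]
This equals $1$ in the very symmetric case $n=3$, in agreement with Theorem \ref{thm:conj}.

\item Condition \eqref{eq:crit} is sufficient for $E=1$. No claim is made that it is necessary.
\end{enumerate}

\end{document}
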